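\documentclass[article,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}

\newcommand{\Ber}{\mathop{\mathrm{Ber}}}
\newcommand{\BSC}{\mathrm{BSC}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\m}{\mathcal}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\title{A Short Proof of an Order-Optimal Lower Bound on the Expected Distortion of Joint Source-Channel Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the transmission of uniform bits over $n$ uses of a binary symmetric channel, with a bandwidth expansion ratio larger than $1$. Kochman, Ordentlich and Polyanskiy showed that the best expected Hamming distortion exceeds its limit by $\Omega(n^{-1/2})$, whenever that limit is positive. We give a short and elementary proof of their theorem, which computes in two ways the mutual information between the source and a sample from its posterior. The proof yields the stronger bound $\Omega(\sqrt{(\log n)/n})$, which is the order attained by separate source and channel coding.
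\end{abstract}

\section{Introduction}
\label{sec:intro}

In joint source-channel coding (JSCC), $m$ samples of a memoryless source are conveyed over $n=\rho m$ uses of a memoryless channel. The separation theorem identifies the limit of the smallest expected distortion as $n\to\infty$ with $\rho$ fixed. The gap $\Delta_n^*$ to this limit is much less understood. Second-order results are available under the excess-distortion criterion~\cite{wik11,kv13}, but they do not determine $\Delta_n^*$, since favorable and unfavorable noise realizations may compensate for each other in expectation. For uniform bits sent over a binary symmetric channel (BSC) with $\rho=1$, the compensation is perfect and $\Delta_n^*=0$.

Kochman, Ordentlich and Polyanskiy~\cite{kop} proved that for the same source and channel, $\Delta_n^*=\Omega(n^{-1/2})$ once $\rho>1$ and the limiting distortion is positive. Their proof, which is the only one we know of, conditions on the weight of the noise and arrives at a broadcast problem with spherical noise. It then extends the broadcast converses of~\cite{rfz06,kc16}, treats the spherical noise by a coupling and Mrs.\ Gerber's Lemma, expands the resulting bound locally, and averages it using a refined central limit theorem. They also noted that separation attains $\m{O}(\sqrt{(\log n)/n})$, and asked whether the threshold effect, which costs digital schemes the extra logarithm, is shared by all good codes. An effect of this kind was later established for systematic linear codes over the erasure channel~\cite{rp19}.

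Our approach keeps one idea of~\cite{kop}, namely to examine the code on a channel close to the true one, and needs none of the tools just listed. We draw a second source sequence from the posterior given the channel output. Comparing it with the true source shows that, as long as the distortion stays near its limit, the output entropy grows with the crossover probability at rate $\Omega(n)$. However, for an optimal code this entropy is already within $\m{O}(n\Delta_n^*)$ of its maximum. The distortion must therefore rise by a constant when the crossover probability increases by $\m{O}(\Delta_n^*)$. Thus the threshold effect is unavoidable, and a change of measure gives $\Delta_n^*=\Omega(\sqrt{(\log n)/n})$.

Several ingredients are borrowed. Conditionally independent copies are the replicas of statistical physics, and were used to derive information inequalities in~\cite{zy98}. The formula for the derivative of the output entropy is the one behind the generalized area theorem~\cite{mmru05}. For capacity-achieving channel codes, it is known that the output is nearly uniform~\cite{sv97}, and that above the threshold a coded bit cannot be predicted from the other outputs~\cite{pss05}. We use quantitative JSCC versions of these two facts. Everything needed for the lower bound is proved below.

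The paper is organized as follows. Section~\ref{sec:results} states the results. Section~\ref{sec:entropy} bounds the growth of the output entropy, and Section~\ref{sec:proofmain} deduces the main theorem. Section~\ref{sec:discuss} compares it with achievable performance. The appendix verifies the monotonicity of two scalar functions.

\section{Main Result and Main Technical Contribution}
\label{sec:results}

Logarithms are natural, and binary vectors are added modulo $2$. We write $w_H$ for Hamming weight, $h_b$ for the binary entropy function, $a*b=a(1-b)+b(1-a)$, and
\[ R(x)\triangleq\log 2-h_b(x). \]
The function $R$ is convex on $[0,1]$ and decreasing on $[0,1/2]$.

\begin{definition}
\label{def:jscc}
A code is a pair of maps $\m{E}:\{0,1\}^m\to\{0,1\}^n$ and $\m{D}:\{0,1\}^n\to\{0,1\}^m$, and $\rho=n/m$. When it is used over $\BSC(t)$, we take independent $S^m\sim\Ber(1/2)^{\otimes m}$ and $Z^n\sim\Ber(t)^{\otimes n}$, and set $X^n=\m{E}(S^m)$, $Y^n=X^n+Z^n$ and $\hat S^m=\m{D}(Y^n)$. Its distortion and its output entropy are
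\[ d(t)\triangleq\frac1m\EE\, w_H(S^m+\hat S^m),\qquad \HH(t)\triangleq H(Y^n). \]
For $0<\delta<1/2$, the asymptotic distortion $D=D(\rho,\delta)\in[0,1/2]$ is the solution of
\begin{align}
R(D)=\rho R(\delta),\label{eq:D}
\end{align}
or $0$ if there is no solution. Finally, $\Delta_n^*\triangleq\min_{\m{E},\m{D}}d(\delta)-D$.
\end{definition}

Note that $D<\delta$ when $\rho>1$. All asymptotic statements are for fixed $(\rho,\delta)$, with $n\to\infty$ and $n=\rho m$. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $\rho>1$ and $D>0$. Then $\gamma\triangleq R(D*D)-\rho R(\delta*\delta)$ is strictly positive, and
\begin{align}
\Delta_n^*\geq\big(\gamma-o(1)\big)\,\frac{1-2\delta}{h_b'(D)}\sqrt{\frac{\delta(1-\delta)\log n}{n}}.\label{eq:main}
\end{align}
\end{theorem}

The bound of~\cite{kop} is expressed through the quantities
\begin{align*}
\Phi(x)&\triangleq\frac{2}{(1-2x)h_b'(x)}+\frac{1}{x(1-x)h_b'(x)^2},\qquad f\triangleq\frac{\Phi(\delta)}{\rho\,\Phi(D)},\\
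\eta(\rho,\delta)&\triangleq 2\rho\,\frac{h_b'(\delta)}{h_b'(D)}\cdot\frac{D(1-f)^2}{2f+4D(1-f)}\cdot\frac{1+f}{f},
\end{align*}
where $h_b'(x)=\log\frac{1-x}{x}$. For $D=0$ these formulas are undefined, and we read $\eta$ as $0$.

\begin{corollary}[{\cite[Theorem 1]{kop}}]
\label{cor:kop}
For every $\rho>1$,
\[ \Delta_n^*\geq\sqrt{\frac{\delta(1-\delta)}{2\pi n}}\,\eta(\rho,\delta)+\m{O}(n^{-3/4}\log n), \]
and $\eta(\rho,\delta)>0$ whenever $D>0$.
\end{corollary}

\begin{proof}
For $D=0$ it suffices that $\Delta_n^*\geq0$. For $D>0$, Theorem~\ref{thm:main} gives $\sqrt n\,\Delta_n^*\to\infty$, so the inequality holds for all large $n$, even without the remainder term. Moreover, $f=\frac{R(\delta)\Phi(\delta)}{R(D)\Phi(D)}$ lies in $(0,1)$ by Lemma~\ref{lem:mono} in the appendix, so $\eta>0$.
\end{proof}

\vspace{2mm}

The main technical contribution is the next inequality, which is valid at every blocklength and for every $\rho$.

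\begin{theorem}
\label{thm:growth}
Every code satisfies, for all $0<t<1/2$,
\begin{align}
R\big(d(t)*d(t)\big)-\rho R(t*t)\leq\frac{\HH'(t)}{2m(1-2t)}.\label{eq:growth}
\end{align}
\end{theorem}

When $t$ is close to $\delta$ and $d(t)$ is close to $D$, the left hand side is close to $\gamma$. This is the entropy growth described in the introduction.

We end this section by recalling the rate-distortion converse. If $V^m$ is a binary vector jointly distributed with $S^m$, and $p=\frac1m\EE\, w_H(S^m+V^m)$, then subadditivity of entropy and concavity of $h_b$ give
\begin{align}
I(S^m;V^m)\geq m\log2-H(S^m+V^m)\geq mR(p).\label{eq:rd}
\end{align}

\section{Lower Bound on the Growth of the Output Entropy}
\label{sec:entropy}

In this section we prove Theorem~\ref{thm:growth}. Fix a code and use it over $\BSC(t)$, where $0<t<1/2$. Given $Y^n$, draw $\tilde S^m$ from the posterior $P_{S^m|Y^n}$, conditionally independently of $S^m$. Then $S^m-Y^n-\tilde S^m$ is a Markov chain, and $(\tilde S^m,Y^n)$ has the same law as $(S^m,Y^n)$. Define
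\[ \tilde X^n=\m{E}(\tilde S^m),\qquad \tilde Z^n=Y^n+\tilde X^n,\qquad r_j=\Pr(X_j\neq\tilde X_j). \]
We have $\tilde Z_j\sim\Ber(t)$. Also $r_j\leq1/2$, because $X_j$ and $\tilde X_j$ are i.i.d.\ bits given $Y^n$. Theorem~\ref{thm:growth} is obtained by chaining the next two lemmas and dividing by $m$.

\subsection{The Information in a Posterior Sample}

\begin{lemma}
\label{lem:copy}
$\displaystyle mR\big(d(t)*d(t)\big)\leq I(S^m;\tilde S^m)\leq\sum_{j=1}^nR(r_j)$.
\end{lemma}

\begin{proof}
Let $e_i=\Pr(S_i\neq\hat S_i\mid Y^n)$. As $\hat S_i$ is a function of $Y^n$, we have $\Pr(S_i\neq\tilde S_i\mid Y^n)=e_i*e_i$. The map $x\mapsto x*x=2x(1-x)$ is concave, so
\[ \frac1m\EE\, w_H(S^m+\tilde S^m)\leq d(t)*d(t)\leq\frac12. \]
The first inequality now follows from~\eqref{eq:rd}.

For the second, the Markov chain gives
\begin{align}
I(S^m;\tilde S^m)=I(Y^n;\tilde S^m)-I(Y^n;\tilde S^m|S^m).\label{eq:chain}
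\end{align}
The first term equals $I(Y^n;S^m)\leq n(\log2-h_b(t))$. To bound the second, recall that $S^m,Z_1,\ldots,Z_n$ are independent, and that $X_j+\tilde X_j=Z_j+\tilde Z_j$ is a function of $(S^m,\tilde S^m)$. Therefore,
\begin{align*}
I(Y^n;\tilde S^m|S^m)&=I(Z^n;S^m,\tilde S^m)\geq\sum_{j=1}^nI(Z_j;Z_j+\tilde Z_j)\\
&=\sum_{j=1}^n\big[h_b(r_j)-H(\tilde Z_j|Z_j)\big]\geq\sum_{j=1}^n\big[h_b(r_j)-h_b(t)\big].
\end{align*}
Substituting both bounds in~\eqref{eq:chain} completes the proof.
\end{proof}

\subsection{The Derivative of the Output Entropy}

\begin{lemma}
\label{lem:derivative}
$\displaystyle\sum_{j=1}^nR(r_j)\leq nR(t*t)+\frac{\HH'(t)}{2(1-2t)}$.
\end{lemma}

\begin{proof}
Let $Y_{\sim j}$ denote $Y^n$ without its $j$th coordinate, and put
\[ \pi_j=\Pr(X_j=1\mid Y_{\sim j}),\qquad q_j=\Pr(Y_j=1\mid Y_{\sim j})=\pi_j*t,\qquad v_j=\EE(1-2\pi_j)^2. \]
We relate both $r_j$ and $\HH'(t)$ to $v_j$. Applying Bayes' rule for each of the two values of $Y_j$, we find
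\[ r_j=\EE\left[2\pi_j(1-\pi_j)\,t(1-t)\left(\frac1{q_j}+\frac1{1-q_j}\right)\right]\geq 8t(1-t)\,\EE[\pi_j(1-\pi_j)]=(1-v_j)(t*t). \]
Since $h_b$ is increasing and concave on $[0,1/2]$ and $h_b(0)=0$, it follows that $h_b(r_j)\geq(1-v_j)h_b(t*t)\geq h_b(t*t)-v_j$. That is,
\begin{align}
R(r_j)\leq R(t*t)+v_j.\label{eq:rv}
\end{align}

Next, give each coordinate its own crossover probability $t_j$. The entropy $H(Y^n)$ is a smooth function of $(t_1,\ldots,t_n)\in(0,1)^n$. In the decomposition $H(Y^n)=H(Y_{\sim j})+\EE\, h_b(\pi_j*t_j)$, neither $\pi_j$ nor the law of $Y_{\sim j}$ depends on $t_j$. Summing the partial derivatives at $(t,\ldots,t)$, and using $h_b'(x)=2\artanh(1-2x)$, we obtain
\[ \HH'(t)=\sum_{j=1}^n\EE\Big[2(1-2\pi_j)\artanh\big((1-2t)(1-2\pi_j)\big)\Big]\geq2(1-2t)\sum_{j=1}^nv_j, \]
where the inequality holds because $\artanh(x)/x\geq1$ for $0<|x|<1$. Together with~\eqref{eq:rv}, this proves the claim.
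\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proofmain}

We first show that a code which is nearly optimal for $\BSC(\delta)$ remains so on very close channels. The variable $T$ in the proof is the difference of information densities used in the JSCC converse of Kostina and Verd\'u~\cite{kv13}.

\begin{lemma}
\label{lem:change}
Let $D>0$. There is a constant $c=c(\rho,\delta)$ such that any code with $d(\delta)=D+\Delta$ satisfies, for all $0<t<1/2$,
\[ d(t)\leq D+\exp\left(\frac{n(t-\delta)^2}{2\delta(1-\delta)}\right)\sqrt{\Delta+\frac{c}{\sqrt n}}. \]
\end{lemma}

\begin{proof}
All expectations are taken under $\BSC(\delta)$. Let $W=\frac1m w_H(S^m+\hat S^m)$. For a binary vector $v$ of any length $k$, denote by $p_x(v)$ its probability under $\Ber(x)^{\otimes k}$, so that $\log(2^kp_x(v))=kR(x)-h_b'(x)(w_H(v)-kx)$. By~\eqref{eq:D},
\[ T\triangleq\log\frac{2^mp_D(S^m+\hat S^m)}{2^np_\delta(Z^n)}=mh_b'(D)(D-W)+h_b'(\delta)\big(w_H(Z^n)-n\delta\big). \]
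The pair $(S^m,Y^n)$ equals $(s,y)$ with probability $2^{-m}p_\delta(y+\m{E}(s))$. Hence, writing $x^+=\max(x,0)$,
\[ \EE\, T^+\leq\EE\, e^T=2^{-n}\sum_{y}\sum_{s}p_D(s+\m{D}(y))=1. \]
As $\EE|w_H(Z^n)-n\delta|\leq\sqrt n$, we conclude that
\[ \EE(W-D)^+=\Delta+\EE(D-W)^+\leq\Delta+\frac{1+h_b'(\delta)\sqrt n}{mh_b'(D)}\leq\Delta+\frac{c}{\sqrt n}. \]
Now let $\Lambda=p_t(Z^n)/p_\delta(Z^n)$. By the Cauchy--Schwarz inequality and $(W-D)^+\leq1$,
\[ d(t)-D=\EE[\Lambda(W-D)]\leq\sqrt{\EE[\Lambda^2]\;\EE(W-D)^+}. \]
The lemma follows, since $\EE[\Lambda^2]=\big(1+\frac{(t-\delta)^2}{\delta(1-\delta)}\big)^n\leq\exp\big(\frac{n(t-\delta)^2}{\delta(1-\delta)}\big)$.
\end{proof}

\vspace{2mm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $D<\delta$, Lemma~\ref{lem:mono} and~\eqref{eq:D} give
\[ \gamma=R(D)\left[\frac{R(D*D)}{R(D)}-\frac{R(\delta*\delta)}{R(\delta)}\right]>0. \]
Take an optimal code and write $\Delta=\Delta_n^*$. We may assume that $n$ is large and that $\Delta\leq n^{-1/3}$, as otherwise~\eqref{eq:main} is immediate. Set
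\[ \epsilon=\frac12\sqrt{\frac{\delta(1-\delta)\log n}{n}}. \]

By data processing, \eqref{eq:rd}, the convexity of $R$ and~\eqref{eq:D},
\[ \HH(\delta)=nh_b(\delta)+I(S^m;Y^n)\geq nh_b(\delta)+mR(D+\Delta)\geq n\log2-mh_b'(D)\Delta. \]
On the other hand, $\HH(\delta+\epsilon)\leq n\log2$. The mean value theorem thus provides $t\in(\delta,\delta+\epsilon)$ such that
\begin{align}
\HH'(t)\leq mh_b'(D)\,\frac{\Delta}{\epsilon}.\label{eq:mvt}
\end{align}
For this $t$, Lemma~\ref{lem:change} gives $d(t)\leq D+n^{1/8}\cdot\m{O}(n^{-1/6})=D+o(1)$. As $x\mapsto R(x*x)$ is continuous and decreasing on $[0,1/2]$, the left hand side of~\eqref{eq:growth} is at least $\gamma-o(1)$. Theorem~\ref{thm:growth} and~\eqref{eq:mvt} now yield
\[ \gamma-o(1)\leq\frac{h_b'(D)}{2(1-2t)}\cdot\frac{\Delta}{\epsilon}. \]
Since $t\to\delta$, this is~\eqref{eq:main}.
\end{proof}

\section{Discussion: The Remaining Gap to Achievable Performance}
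\label{sec:discuss}

A separation-based scheme has distortion $D+\m{O}(\sqrt{(\log n)/n})$, see~\cite[Section VII]{kop}. Combining this with Theorem~\ref{thm:main}, we have for $\rho>1$ and $D>0$ that
\[ \Delta_n^*=\Theta\left(\sqrt{\frac{\log n}{n}}\right). \]
What remains open in this regime is the leading constant, which we have not tried to optimize.

The threshold effect persists even if the decoder is told the channel. Consider any sequence of codes with $\Delta=d(\delta)-D\to0$. Applying~\eqref{eq:mvt} with $\epsilon\to0$ chosen so that $\Delta/\epsilon\to0$, we get points $t\to\delta$ with $\HH'(t)=o(m)$. The function $\HH$ depends only on the encoder. By Theorem~\ref{thm:growth}, the distortion $d$ of the best decoder for $\BSC(t)$ therefore satisfies
\[ R(d*d)\leq\rho R(\delta*\delta)+o(1)=R(D*D)-\gamma+o(1). \]
Additional noise cannot help the best decoder. Consequently, on any fixed BSC noisier than $\BSC(\delta)$, however slightly, the distortion asymptotically exceeds $D$ by at least a positive constant that depends only on $(\rho,\delta)$.

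For $\rho=1$ we have $\gamma=0$, and uncoded transmission meets~\eqref{eq:growth} with equality. For $\rho<1$ we have $\gamma<0$, so our argument, like that of~\cite{kop}, gives no bound.

\appendices

\section{An Auxiliary Lemma}

\begin{lemma}
\label{lem:mono}
The functions $R(x*x)/R(x)$ and $R(x)\Phi(x)$ are strictly decreasing on $(0,1/2)$.
\end{lemma}

The second function is needed only for the sign of $\eta$ in Corollary~\ref{cor:kop}.

\vspace{2mm}

\begin{proof}
We use the monotone form of l'H\^opital's rule: if $a(0)=b(0)=0$, and on an interval $(0,u_0)$ we have that $b'>0$ and $a'/b'$ is strictly increasing, then $a/b$ is strictly increasing there. Indeed, $a/b<a'/b'$ by Cauchy's mean value theorem, so $(a/b)'=\frac{b'}{b}\big(\frac{a'}{b'}-\frac ab\big)>0$.

Put $u=1-2x\in(0,1)$ and $F(u)=R(x)$. Then $F(0)=0$, $F'(u)=\artanh u$ and $R(x*x)=F(u^2)$. We have to show that both functions increase with $u$. For the first, note that
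\[ \frac{(\artanh (u^2))'}{(\artanh u)'}=\frac{2u}{1+u^2},\qquad \frac{(F(u^2))'}{F'(u)}=2u\,\frac{\artanh (u^2)}{\artanh u}. \]
The left ratio is strictly increasing. By the rule, so is the right one, and by the rule again, so is $F(u^2)/F(u)$.

For the second, substitute $u=\tanh y$, so that $h_b'(x)=2y$ and $4x(1-x)=\sech^2y$. Then
\[ R(x)\Phi(x)=\frac{F(u)}{u^2}\cdot\frac{N(y)}{y^2},\qquad N(y)\triangleq y\tanh y+\sinh^2y. \]
Both factors are positive, and $F(u)/u^2=\sum_{k\geq1}\frac{u^{2k-2}}{2k(2k-1)}$ is increasing. Finally, $N(0)=N'(0)=0$, and for $y>0$
\[ N'''(y)=4\sinh2y-6\sech^2y\tanh y-2y\sech^4y+4y\sech^2y\tanh^2y\geq4\sinh2y-8y>0. \]
Two applications of the rule show that $N(y)/y^2$ is strictly increasing.
\end{proof}

\end{document}
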